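# A short proof of the sharp rainbow path cover theorems for dense and complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Xu and Yang proved that every properly edge-coloured $n$-vertex graph of linear minimum degree can be covered by $(1+o(1))n/2$ rainbow paths. They also determined the asymptotic rainbow path cover number of every complete multipartite graph. We give a short proof of both theorems. Apart from the theorems of Euler and Hall, it uses only Chernoff's bound and Kahn's list edge-colouring theorem for linear 3-uniform hypergraphs.

## 1. Introduction

Let $c$ be a proper edge-colouring of a simple graph $G$ on $n$ vertices. A subgraph is *rainbow* if its edges have distinct colours. Let $\operatorname{rpc}(G,c)$ be the least number of rainbow paths, not necessarily edge-disjoint, that cover $E(G)$. Put $\operatorname{rpc}(G)=\max_c\operatorname{rpc}(G,c)$.

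Without colours, Fan [4] proved that $\lceil n/2\rceil$ paths suffice to cover a connected graph. Bonamy, Botler, Dross, Naia and Skokan [2] asked whether $\operatorname{rpc}(G)=O(n)$ for all graphs; to my knowledge this is open. The best known results for dense graphs and for complete multipartite graphs are the following two theorems of Liu, Xu and Yang [8]. I know of no proof other than theirs.

**Theorem 1.** *For all $0<\alpha<1$ and $\varepsilon>0$ there is $n_0$ such that every properly edge-coloured graph $(G,c)$ with $n\ge n_0$ vertices and $\delta(G)\ge\alpha n$ satisfies*
$$\operatorname{rpc}(G,c)\le(1+\varepsilon)\,n/2 .$$

For a subgraph $H\subseteq G$, let $\mu(H)$ be the largest number of edges of $H$ of one colour, and put
$$\lambda(H)=\max\{\Delta(H)/2,\ \mu(H)\}\le |V(H)|/2 .$$
A rainbow path has at most two edges at each vertex and at most one edge of each colour, so $\operatorname{rpc}(G,c)\ge\lambda(G)$. In particular, $K_n$ shows that the constant $1/2$ in Theorem 1 is best possible.

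**Theorem 2.** *For every $\varepsilon>0$ there is $n_0$ such that the following holds. If $G$ is a complete multipartite graph with $n\ge n_0$ vertices and part sizes $n_1\ge\dots\ge n_k\ge1$, where $k\ge2$, then every proper edge-colouring $c$ satisfies*
$$\operatorname{rpc}(G,c)\le(1+\varepsilon)\lambda(G).$$
*Consequently, uniformly over all such graphs,*
$$\operatorname{rpc}(G)=(1+o(1))\max\big\{\min\{\lfloor n/2\rfloor,\ n-n_1\},\ (n-n_k)/2\big\}.$$

In [8] the upper bound is stated with the matching number $\nu(G)\ge\mu(G)$ in place of $\mu(G)$. The form above is slightly stronger, since it is asymptotically exact for each individual colouring.

### What is new

The contribution is the proof. As in [8], we find rainbow linear forests with few components and join the components through randomly reserved vertices and colours. Both steps are done differently.

* **Finding the forests (Lemma 3).** We split the graph at random into layered, nearly regular graphs and apply a nibble theorem to single edges rather than to paths. The auxiliary hypergraph is 3-uniform and linear, so there are no codegrees to estimate. This replaces the non-backtracking walks and the hypergraphs of paths in [8, Lemmas 2.1, 3.2, 3.3 and Proposition 3.9]. Our forests contain every edge, so the treatment of a residual graph [8, Lemmas 3.4, 3.6, 3.10] also disappears.
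* **Joining the components (Lemma 4).** We partition the vertices into cells in which any two vertices have many common neighbours, and follow an Euler tour through the cells. This replaces the nested cut decomposition and the connection lemmas [8, Lemmas 3.5, 3.7, 3.8, 3.11]. No hierarchy of constants is needed, and one lemma serves both theorems.

Two elementary arguments are adapted from [8] and proved again here in shorter form: Step 3 of Section 5 (their Lemma 3.12) and Case 2 of Section 6 (their Lemma 4.1). The cells come from dependent random choice [5]. The random layers are in the spirit of Alon's approach to linear arboricity (see [1]).

## 2. Conventions and tools

Throughout, $G$ is a properly edge-coloured graph on $n$ vertices. The constants $\alpha,\beta>0$ and $0<\varepsilon<1/2$ are fixed, $n$ is large, and asymptotic notation depends only on these constants. It suffices to prove both theorems with $\varepsilon$ replaced by an absolute multiple of $\varepsilon$.

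An *element* is a vertex or a colour of $G$. The elements of a subgraph are its vertices and the colours of its edges. Thus an edge $uv$ is a triple of elements $\{u,v,c(uv)\}$, and by properness
$$\text{any two elements lie together in at most one edge.}\tag{1}$$
**The word "disjoint" always means having no common element.** So a rainbow matching is a set of pairwise disjoint edges. A *rainbow linear forest* is a possibly empty union of pairwise disjoint rainbow paths, each with at least one edge. For a set $S$ of elements, $G-S$ is obtained by deleting the vertices in $S$ and the edges whose colours are in $S$.

**Chernoff's bound.** *If $X$ is a sum of independent random variables with values in $[0,b]$ and $\mathbb EX\le m$, then $\mathbb P(|X-\mathbb EX|\ge\rho m)\le2\exp(-\rho^2m/(3b))$ for $0<\rho\le1$.*

We apply this to polynomially many sums, always with $m/b=\Omega(n^{1/10})$. Taking $\rho=1/\log n$ shows that, with probability $1-o(1)$, all of them satisfy $X=\mathbb EX+o(m)$.

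A hypergraph is *linear* if any two of its edges share at most one point.

**Kahn's theorem** ([6]; see also [7, Section 2.1]). *For every $\eta>0$ and all sufficiently large $d$ the following holds. Suppose that each edge of a linear 3-uniform hypergraph of maximum degree at most $d$ has a list of at least $(1+\eta)d$ labels. Then each edge can be given a label from its list so that intersecting edges get different labels.*

This takes the place of the Ehard–Glock–Joos theorem [3] used in [8], which is itself derived from Molloy and Reed's sharpening of Kahn's theorem.

## 3. Rainbow linear forests with few components

**Lemma 3.** *Let $H$ be a non-empty subgraph of $G$ with $\delta(H)\ge\alpha n$, and let $D$ be an integer with $\lambda(H)\le D\le n$. Suppose we are given*

* *sets of elements $Z_1,\dots,Z_D$ such that each element of $H$ lies in at most $n^{1/3}$ of them (put $Z_i=\emptyset$ for $i>D$), and*
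* *at most $n^3$ families, each consisting of at least $n^{1/10}$ pairwise disjoint triples of elements of $G$.*

*Then $H$ decomposes into rainbow linear forests $F_1,\dots,F_q$, where $D\le q\le(1+2\varepsilon)D$, each with $o(n)$ components. Moreover, there are sets of elements $R_1,\dots,R_q$ such that $F_i$ is disjoint from $Z_i\cup R_i$, and $R_i$ contains at least an $\varepsilon^3/10$ fraction of the triples of every family.*

The idea is that each forest may use a vertex $v$ only with probability proportional to $\deg_H(v)$. The forests then have almost as many edges as available vertices, which forces them to have few components.

*Proof.* Put
$$T=\lceil\sqrt n\,\rceil,\qquad \ell=\lceil\log n\rceil,\qquad d=\frac{D}{(1-\varepsilon)T},\qquad p_v=\frac{\deg_H(v)}{2\ell Td},$$
with $p_v=0$ for $v\notin V(H)$. Since $\alpha n/2\le D\le n$, we have $d=\Theta(\sqrt n)$, and $p_v=\Theta(1/\ell)$ for $v\in V(H)$. Since $\deg_H(v)\le 2D$, we have $(\ell+1)p_v\le(1+1/\ell)(1-\varepsilon)\le1-\varepsilon/2$.

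**Random layers.** We perform $T$ trials, making all choices independently. In each trial, a vertex $v$ of $G$ is placed in one of the layers $0,1,\dots,\ell$, each with probability $p_v$, and is otherwise *reserved*. Each colour is reserved with probability $\varepsilon$.

An edge $e=uv$ of $H$ *fits* a trial if its ends lie in consecutive layers and its colour is not reserved. This has probability
$$\pi_e=2\ell(1-\varepsilon)p_up_v=\Theta(1/\ell).$$
Let $w_t(e)=1/(T\pi_e)$ if $e$ fits trial $t$, and $w_t(e)=0$ otherwise. Thus $\mathbb Ew_t(e)=1/T$ and $w_t(e)=O(\ell/T)$.

Give every vertex $v$ two copies $v^+$ and $v^-$. Represent each edge $uv$ that fits trial $t$, with $u$ in the lower layer, by the triple $\{u^+,v^-,c(uv)\}$. By (1), these triples form a linear hypergraph $\mathcal H_t$. We claim that the following hold with probability $1-o(1)$.

* **(a)** Every edge $e$ of $H$ has $\sum_t w_t(e)=1+o(1)$.
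* **(b)** In each trial, the layers contain $(1+o(1))\,e(H)/(Td)$ vertices in total.
* **(c)** In each trial, at least an $\varepsilon^3/10$ fraction of the triples of each family are entirely reserved.
* **(d)** In each $\mathcal H_t$, the edges through any one point have total $w_t$-weight at most $(1+o(1))d$.

Each follows from Chernoff's bound. In (a) the mean is $1$. In (b) it is $(\ell+1)\sum_vp_v=(1+1/\ell)e(H)/(Td)=\Theta(n)$. In (c), the triples of a family are reserved independently, each with probability at least $\varepsilon^3/8$.

For (d) at a point $v^+$, condition on $v$ lying in a given layer $j<\ell$; otherwise $v^+$ lies in no edge. The edges at $v$ have distinct other ends and distinct colours, so they contribute independently. The mean is
$$\sum_{u\in N_H(v)}\frac{(1-\varepsilon)p_u}{T\pi_{uv}}=\frac{\deg_H(v)}{2\ell Tp_v}=d .$$
The point $v^-$ is symmetric. For a colour, condition on its being unreserved. Its edges form a matching, so they contribute independently, and the mean is at most $\mu(H)/((1-\varepsilon)T)\le d$. This proves the claim. Fix trials satisfying (a)–(d).

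**The forests.** Independently send each edge $e$ of $H$ to one trial, choosing $t$ with probability proportional to $w_t(e)$. By (a), (d) and Chernoff's bound, we may assume that for every $t$ the edges sent to $t$ form a subhypergraph of $\mathcal H_t$ of maximum degree at most $(1+o(1))d$. Since $n^{1/3}=o(d)$, there is an integer $g=(1+o(1))d$ with $g\ge d$ such that Kahn's theorem applies to these subhypergraphs with lists of size at least $g-3n^{1/3}$.

Split $\{1,\dots,Tg\}$ into $T$ blocks of size $g$, one for each trial. For $i$ in block $t$, let $R_i$ be the set of elements reserved in trial $t$. If $e$ was sent to $t$, let its list consist of those $i$ in block $t$ for which $Z_i$ is disjoint from $e$. This excludes at most $3n^{1/3}$ labels. Apply Kahn's theorem in each trial, and let $F_i$ consist of the edges labelled $i$.

Then $F_i$ is rainbow and disjoint from $Z_i\cup R_i$. At each vertex it has at most one edge to the layer above and at most one to the layer below. It has no cycle, since a lowest vertex of a cycle would have two edges to the layer above. So $F_i$ is a rainbow linear forest.

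**Counting components.** By (b), the total number of components of these forests is
$$\sum_i\big(|V(F_i)|-e(F_i)\big)\le Tg\cdot(1+o(1))\frac{e(H)}{Td}-e(H)=o(n^2).$$
Choose a positive integer $m=o(n)$ such that this total is at most $m^2$. While some forest has more than $m$ components, move $m$ of them to a new forest, with a new index and the same reserved set. At most $m$ new forests arise. Their indices exceed $Tg\ge D$, so their sets $Z_i$ are empty. Finally,
$$q\le Tg+m=(1+o(1))\frac D{1-\varepsilon}\le(1+2\varepsilon)D.\qquad\square$$

## 4. From forests to paths

Put $K=\lceil n^{1/20}\rceil$. A *system of cells* is a collection of at most $K$ disjoint non-empty vertex sets, called *cells*, such that any two vertices in the same cell have at least $\beta n$ common neighbours in $G$. Given such a system, we use two more terms.

* A *bridge* between two cells is a rainbow matching of $K^2$ edges between them.
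* A *chain* is a possibly empty sequence of pairwise disjoint directed rainbow paths with ends in cells, each starting in the cell where the previous one ends.

**Lemma 4.** *Fix a system of cells. Let $\mathcal T$ be a tree whose nodes are some of the cells, let $U$ be the union of these cells, and suppose that a bridge is given for each edge of $\mathcal T$. Let $H\subseteq G[U]$ be non-empty with $\delta(H)\ge\alpha n$, and let $D$ be an integer with $\lambda(H)\le D\le n$.*

*Let $Q_1,\dots,Q_D$ be chains, each empty or starting in $U$. Suppose that each chain has at most $\sqrt n$ elements and is disjoint from the given bridges, and that each element of $H$ lies in at most $n^{1/3}$ chains.*

*Then at most $(1+2\varepsilon)D$ rainbow paths of $G$ cover all edges of $H$ and of $Q_1,\dots,Q_D$.*

*Proof.* Let $x\neq y$ lie in the same cell. An *$xy$-connector* is a triple $\{z,c(xz),c(zy)\}$, where $z$ is a common neighbour of $x$ and $y$. By properness, each $xy$-connector meets at most two others. So we can fix a family of at least $\beta n/3$ pairwise disjoint $xy$-connectors.

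Apply Lemma 3 to all these families and to the bridges, with $Z_i$ the set of elements of $Q_i$. Let $Q_i$ be empty for $i>D$. It suffices to show that each $F_i\cup Q_i$ lies in one rainbow path.

Form a multigraph on the nodes of $\mathcal T$ by regarding each path of $F_i$ as an edge, possibly a loop, between the cells containing its ends. Add each edge of $\mathcal T$ once or twice so that all degrees become even. To do this, work from the leaves towards a root, using the edge from a node to its parent to correct that node's parity. The root then has even degree because the degree sum is even.

Realise the fewer than $2K$ added edges by pairwise disjoint edges of the corresponding bridges, all contained in $R_i$. This can be done greedily: each bridge has $\Omega(K^2)$ edges in $R_i$, and fewer than $6K$ of them meet earlier choices. The chosen edges are disjoint from $F_i$ and from $Q_i$.

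The multigraph is now connected and has even degrees. Follow a closed Euler tour, starting at the first cell of $Q_i$ if $Q_i$ is non-empty, and then follow $Q_i$. This gives a single chain of $o(n)$ paths that contains $F_i\cup Q_i$.

Now join the end $x$ of each path in this chain to the start $y$ of the next, using an $xy$-connector contained in $R_i$. There are $\Omega(n)$ pairwise disjoint candidates. None of them meets $F_i$, and only $o(n)$ meet $Q_i$, a chosen bridge edge or an earlier connector. So the connectors can be chosen greedily to avoid all of these, and the result is a rainbow path. $\square$

## 5. Proof of Theorem 1

### Step 1: partitioning the vertices into cells

Put $\beta=\alpha^{75}$, and let $r$ be the largest integer with $\alpha^r\ge n^{-1/25}$. Then $\beta^r=O(n^{-3})$. Choose $K$ independent uniformly random $r$-tuples of vertices, with repetition allowed. Let $N_j$ be the common neighbourhood of the $j$th tuple.

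A given vertex lies in no $N_j$ with probability at most $(1-\alpha^r)^K\le\exp(-n^{1/100})$. Two given vertices with fewer than $\beta n$ common neighbours lie together in some $N_j$ with probability at most $K\beta^r=o(n^{-2})$. So there is a choice for which none of these events occurs. Assigning each vertex to one $N_j$ containing it partitions $V(G)$ into a system of cells.

### Step 2: a small exceptional set

Start with $S=\emptyset$. While some two cells are joined in $G-S$ by an edge but not by a bridge, take a maximal rainbow matching between them in $G-S$ and add its elements to $S$. This matching has fewer than $K^2$ edges. By maximality, no edge joins the two cells in the new $G-S$, so each pair of cells is treated at most once.

When the process stops, remove the vertices of $S$ from the cells and discard empty cells. Call two cells *adjacent* if an edge of $G-S$ joins them. For each adjacent pair, fix a bridge in $G-S$. Let $S^*$ consist of $S$ and the elements of these bridges. Each pair of original cells contributes at most $3K^2$ elements to $S^*$, so
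$$s:=|S|\le|S^*|\le 2K^4=O(n^{1/5}).$$

### Step 3: arranging the edges that meet $S$ into chains

By (1), at most $|S^*|^2=o(n)$ edges contain two or more elements of $S^*$. Cover each of them by a one-edge path.

For $z\in S$, let $E_z$ be the set of edges that contain $z$ and no other element of $S^*$. Every uncovered edge that meets $S$ lies in some $E_z$. We divide $E_z$ into *$z$-pieces*. If $z$ is a colour, each edge of $E_z$ is a piece. If $z$ is a vertex, pair the edges of $E_z$ into two-edge paths centred at $z$. If one edge is left over, cover it by a one-edge path; this costs at most $s$ paths in total.

A $z$-piece has at most four elements other than $z$, and none of them lies in $S^*$. In particular, its ends lie in cells. By (1), different $z$-pieces share only $z$. Hence each element outside $S$ lies in at most $s$ pieces altogether.

For each $z$, regard the $z$-pieces as the edges of a multigraph on the cells. A cell $A$ has degree at most $|A|$. Direct the pieces so that in-degree and out-degree differ by at most one at every cell. (Join a new node to all nodes of odd degree and follow Euler tours.) Then at most $\lceil|A|/2\rceil$ of the $z$-pieces start in $A$.

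Place $\lceil|A|/2\rceil+5s$ *walkers* in each cell $A$, and run one round for each $z\in S$. In round $z$, assign the $z$-pieces to distinct walkers. Each piece must go to a walker who stands in its starting cell and whose earlier pieces are disjoint from it. These walkers then move along their pieces.

Such an assignment always exists. Each round changes the number of walkers in a cell by at most one, so $A$ always holds at least $\lceil|A|/2\rceil+4s$ walkers. A $z$-piece meets at most $4s$ pieces of earlier rounds, since none of those contains $z$. So each piece starting in $A$ has at least $\lceil|A|/2\rceil$ eligible walkers, and we can assign the pieces greedily.

At the end, the pieces of each walker form a chain with at most $5s\le\sqrt n$ elements. These chains avoid $S^*\setminus S$, so they are disjoint from the bridges. Each element outside $S$ lies in at most $s\le n^{1/3}$ of them.

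### Step 4: covering the chains and $G-S$

Consider a component of the adjacency graph on the cells. Let $\mathcal T$ be a spanning tree of it, let $U$ be the union of its cells, and put $H_U=(G-S)[U]$. No edge of $G-S$ leaves $U$. So the graphs $H_U$ together contain all edges of $G-S$, and (1) gives
$$\delta(H_U)\ge\alpha n-s\ge\alpha n/2 .$$
Let $D_U$ be the number of walkers who began in $U$. Then
$$D_U\ge|U|/2\ge\lambda(H_U),\qquad\sum_UD_U\le\frac n2+K(5s+1)=\frac n2+o(n).$$

For each $U$, apply Lemma 4, with $\alpha/2$ in place of $\alpha$, to $H_U$ and the chains of these $D_U$ walkers. Together with the one-edge paths of Step 3, the resulting paths cover $E(G)$. Therefore
$$\operatorname{rpc}(G,c)\le(1+2\varepsilon)\sum_UD_U+o(n)\le(1+3\varepsilon)\frac n2.\qquad\square$$

## 6. Proof of Theorem 2

We may assume that $\varepsilon\le1/21$. Let $B$ be a largest part, and let $A=V(G)\setminus B=\{a_1,\dots,a_h\}$. Then $\delta(G)=h\ge1$.

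### Case 1: $h\ge\varepsilon n$

There is a union $X$ of parts with $\varepsilon n\le|X|\le(1-\varepsilon)n$. Indeed, take $X=B$ if $|B|\ge\varepsilon n$, and otherwise add parts one at a time until the size first reaches $\varepsilon n$.

All edges between $X$ and $Y=V(G)\setminus X$ are present, so $\{X,Y\}$ is a system of cells with $\beta=\varepsilon$. Every element lies in at most $n$ edges, so a maximal rainbow matching between $X$ and $Y$ has at least $|X||Y|/(3n)\ge K^2$ edges. Thus there is a bridge. Lemma 4, with $\alpha=\varepsilon$, $H=G$, $D=\lceil\lambda(G)\rceil$ and empty chains, gives
$$\operatorname{rpc}(G,c)\le(1+2\varepsilon)\lceil\lambda(G)\rceil\le(1+3\varepsilon)\lambda(G).$$

### Case 2: $h<\varepsilon n$

Now $p:=\lceil|B|/2\rceil\ge10h$. Write $B=B_0\cup B_1$ with $|B_0|=|B_1|=p$, where the two sets share a vertex if $|B|$ is odd. For $0\le j\le h$, the *segments of level $j$* are the $p$ sets
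$$\{b,\ c(a_jb),\ c(ba_{j+1})\},\qquad b\in B_{j\bmod2},$$
where terms involving $a_0$ or $a_{h+1}$ are omitted. Within one level, each vertex occurs at most once and each colour at most twice. So a segment meets at most five segments of any other level.

We arrange all segments into $p$ rows, each consisting of $h+1$ pairwise disjoint segments, one from each level. Suppose that levels $0,\dots,j-1$ have been arranged. Each row meets at most $5h\le p/2$ segments of level $j$, and each segment of level $j$ meets at most $5h\le p/2$ rows. By Hall's theorem, a bipartite graph with two sides of size $p$ and minimum degree at least $p/2$ has a perfect matching. So level $j$ can be added.

A row with vertices $b_0,\dots,b_h$ gives a rainbow path $b_0a_1b_1\cdots a_hb_h$. Over all rows, the predecessor of $a_j$ runs through one of $B_0,B_1$ and its successor runs through the other. So these $p$ paths cover all edges between $A$ and $B$.

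Each edge of $G[A]$ shares an element with fewer than $3h$ others, so $G[A]$ splits greedily into at most $3h$ rainbow matchings. Turn each matching into a rainbow path by joining consecutive edges greedily through vertices of $B$. This is possible because the matching has at most $h/2$ edges, so at any time fewer than $2h$ colours and vertices of $B$ are in use. Each of them rules out at most two vertices of $B$, and $|B|>4h$.

Since $\lambda(G)\ge|B|/2\ge10n/21$, we obtain
$$\operatorname{rpc}(G,c)\le p+3h\le\lambda(G)+1+3\varepsilon n\le(1+7\varepsilon)\lambda(G).$$

### The formula for $\operatorname{rpc}(G)$

In both cases the threshold for $n$ depends only on $\varepsilon$. Hence $\operatorname{rpc}(G,c)=(1+o(1))\lambda(G)$ uniformly in $G$ and $c$.

We always have $\mu(G)\le\nu(G)$. Equality holds when a maximum matching gets one colour and every other edge gets its own colour. Therefore
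$$\operatorname{rpc}(G)=(1+o(1))\max\{\nu(G),\ \Delta(G)/2\}.$$

Clearly $\Delta(G)=n-n_k$ and $\nu(G)\le\min\{\lfloor n/2\rfloor,n-n_1\}$. The latter bound is attained. If $n_1>n/2$, match $A$ into $B$. Otherwise list the vertices part by part, and match the $i$th vertex to the $(i+\lfloor n/2\rfloor)$th for each $i\le\lfloor n/2\rfloor$. This gives the stated formula. $\square$

## References

1. N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.
2. M. Bonamy, F. Botler, F. Dross, T. Naia and J. Skokan, Separating the edges of a graph by a linear number of paths, *Advances in Combinatorics* 2023:6.
3. S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, *Combin. Probab. Comput.* 29 (2020), 868–885.
4. G. Fan, Subgraph coverings and edge switchings, *J. Combin. Theory Ser. B* 84 (2002), 54–83.
5. J. Fox and B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011), 68–99.
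6. J. Kahn, Asymptotically good list-colorings, *J. Combin. Theory Ser. A* 73 (1996), 1–59.
7. D. Y. Kang, T. Kelly, D. Kühn, A. Methuku and D. Osthus, Graph and hypergraph colouring via nibble methods: a survey, arXiv:2106.13733.
8. X.-C. Liu, B. Xu and X. Yang, Sharp rainbow path covers in dense and complete multipartite graphs, arXiv:2609.18740 (2026).
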